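\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\numberwithin{equation}{section}

\title[Piecewise harmonic functions and the maximum principle]
{Piecewise harmonic subharmonic functions\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea and B\o gvad proved that a piecewise analytic function with positive
$\bar z$-derivative is, near a generic point, the derivative of a maximum of
finitely many harmonic functions. We give a short proof of their theorem, with
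no regularity assumed on the boundaries of the pieces. The potential of the
function, minus a harmonic function, is monotone in suitable coordinates, and
the maximum principle then forces it to be constant on a quadrant. This
observation replaces the logarithmic estimates used in earlier proofs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s-1}

The maximum of finitely many harmonic functions is subharmonic, and away from
some curves its $z$-derivative agrees with one of finitely many analytic
functions. One may ask whether, conversely, a subharmonic function with such a
derivative has to be a maximum. The question comes up in the study of zeros of
polynomial solutions to differential equations \cite{BR}. There the function
arises as a limit, so nothing is known beforehand about the shape of its
pieces. Borcea and B\o gvad \cite{BB} showed that near a generic point the
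answer is yes. In this note we derive their theorem directly from the maximum
principle.

\subsection{Piecewise Analytic Functions}

The following data are fixed throughout.

\begin{Not}\label{not-1}
Let $U\subset\bC$ be a domain and let $M_1,\ldots,M_r$ be pairwise disjoint open
subsets of $U$ whose union has full Lebesgue measure in $U$. Denote by $\chi_i$
the characteristic function of $M_i$. Given analytic functions $A_1,\ldots,A_r$
in $U$, put
\[
\Phi=\sum_{i=1}^r A_i\chi_i .
\]
Fix $p\in U$ and an open disk $D$ centered at $p$ with $\overline D\subset U$.
For $z\in D$ let
\[
H_i(z)=\Re\int_p^z A_i(\zeta)\,d\zeta,\qquad \vf(z)=\max_{1\le i\le r}H_i(z).
\]
Thus $H_i$ is harmonic, $H_i(p)=0$, $2\pa H_i/\pa z=A_i$ and
$\na H_i=\overline{A_i}$. We write $K$ for the convex hull of the gradients
$\na H_1(p),\ldots,\na H_r(p)$.
\end{Not}

\subsection{Main Result}

The statement to be proved is \cite[Theorem 1]{BB}.

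\begin{Theorem}[Borcea--B\o gvad]\label{main}
Suppose that $\pa\Phi/\pa\bar z\ge0$ in the sense of distributions and that
\begin{itemize}
\item[(i)] $p\in\overline{M}_i$ for every $i$;
\item[(ii)] $A_i(p)-A_k(p)\notin\bR\,(A_j(p)-A_k(p))$ whenever $i,j,k$ are
distinct;
\item[(iii)] $A_i(p)\ne A_k(p)$ whenever $i\ne k$.
\end{itemize}
Then $\Phi=2\,\pa\vf/\pa z$ almost everywhere in a neighborhood of $p$.
\end{Theorem}

The conditions play separate roles below. Condition (i) provides points close to
$p$ at which the maximum principle can be applied. Conditions (ii) and (iii) say
that the gradients $\na H_i(p)$ are distinct and that no three are collinear,
and they serve only to construct coordinates. Condition (ii) cannot be dropped
\cite[\S 7.1]{BB}, but our proof also gives the known weakening of it
(\cite[Corollary 1]{BB}, cf.\ \cite[Theorem 1.7]{BBB}):

\begin{Cor}\label{cor}
In Theorem~\ref{main} one may replace {\rm(ii)} by the assumption that every
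$\na H_j(p)$ lying on the boundary of $K$ in $\bC$ is an extreme point of $K$.
\end{Cor}

\subsection{Earlier Proofs}

The case of constant $A_i$ is due to Bergkvist and Rullg\aa rd \cite{BR}. The
proof in \cite{BB} extends their method. After normalizing $A_1=0$, one derives
a differential inequality for $\log(\Phi-\eps)$ and lets $\eps\to0$. This shows
that mollifications of $\chi_1$ increase along certain paths. A study of the
points reachable by these paths and a further passage to the limit complete the
argument. A second proof \cite[\S 6]{BB}, credited there to the referee, avoids
logarithms. It assumes, however, that the points common to three of the
boundaries $\pa M_i$ form a set of zero length.

The shortest earlier treatment we know is that of Bj\"ork, Borcea and B\o gvad
\cite[\S 1]{BBB}. They simplify the geometry, but their Key Lemma 1.1 is again
proved by the logarithmic method.

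Several ingredients below come from these papers. The coordinates in
\S\ref{s-2} are those of \cite[\S\S 4.2--4.3]{BB}, the device of letting a base
point tend to $p$ is from \cite[\S 3]{BB}, and Lemma~\ref{l-pot} is standard
(cf.\ \cite[Appendix]{BB}). Monotonicity of the potential along lines is used at
the end of the proof of \cite[Theorem 1.5]{BBB}, and the mean value inequality in
\cite[Lemma 2.1]{BBB}. In both places the potential is already known to be
piecewise harmonic. The new point here is that these two elementary facts can be
combined at the outset, which makes the logarithmic method unnecessary.

Apart from basic real analysis we use only the maximum principle
\cite[Theorem 2.3.1]{Ra}: \emph{a subharmonic function on a connected open set
that attains its maximum there is constant.}

\section{Local Characterization in Generic Cases}\label{s-2}

We state two lemmas and deduce Theorem~\ref{main} from them. They are proved in
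\S\ref{s-3} and \S\ref{s-4}. From now on $\pa\Phi/\pa\bar z\ge0$. The first lemma
provides a potential for $\Phi$.

\begin{Lemma}\label{l-pot}
There is a Lipschitz subharmonic function $u$ in $D$ with $u(p)=0$ and
$2\,\pa u/\pa z=\Phi$. In particular, $u-H_j$ is locally constant in $M_j\cap D$
for every $j$.
\end{Lemma}

It therefore suffices to show that $u=\vf$ near $p$. The second lemma does this
one quadrant at a time.

\begin{Def}
Smooth local coordinates $(s,t)$ with origin at $p$ are \emph{adapted} to the
index $i$ if, in some neighborhood of $p$,
\begin{equation}\label{adapted}
\pa_s(H_i-H_j)\ge0\quad\text{and}\quad\pa_t(H_i-H_j)\ge0,\qquad 1\le j\le r.
\end{equation}
\end{Def}

\begin{Lemma}\label{l-quad}
If $p\in\overline M_i$ and $(s,t)$ is adapted to $i$, then $u=H_i=\vf$ at all
points near $p$ where $s\ge0$ and $t\ge0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
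By Lemma~\ref{l-quad} it is enough to find finitely many adapted coordinate
systems whose quadrants $\{s\ge0,\ t\ge0\}$ cover a neighborhood of $p$. The case
$r=1$ is trivial.

If $r=2$, let $s$ and $t$ be the real and imaginary parts of
$\int_p^z(A_1-A_2)\,d\zeta$. These are coordinates by (iii), and $H_1-H_2=s$.
Hence $(s,\pm t)$ are adapted to $1$ and $(-s,\pm t)$ are adapted to $2$. The
four quadrants cover a neighborhood of $p$.

If $r\ge3$, then by (ii) and (iii)
\begin{equation}\label{polygon}
\begin{gathered}
\text{$K$ is a non-degenerate polygon, and each of its sides}\\
\text{contains $\na H_j(p)$ for exactly two indices $j$.}
\end{gathered}
\end{equation}
Let $\na H_i(p)$ be a vertex of $K$, let $\na H_a(p)$ and $\na H_b(p)$ be the two
adjacent vertices, and set
\[
s=H_i-H_a,\qquad t=H_i-H_b .
\]
The gradients of $s$ and $t$ at $p$ are linearly independent, so $(s,t)$ are
local coordinates. For $j=i,a,b$ the function $H_i-H_j$ equals $0,s,t$
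respectively, and \eqref{adapted} is clear. For any other $j$, the point
$\na H_j(p)$ lies strictly inside the angle of $K$ at $\na H_i(p)$, by
\eqref{polygon}. This means that
\[
\na(H_i-H_j)(p)=\alpha\,\na s(p)+\beta\,\na t(p)\quad\text{with }\alpha,\beta>0 .
\]
Thus both derivatives in \eqref{adapted} are positive at $p$, and hence near $p$.
So $(s,t)$ is adapted to $i$.

The quadrant of this system is $\{H_i\ge H_a,\ H_i\ge H_b\}$. Every $z$ near $p$
lies in one of these quadrants: among the vertices, choose one for which $H_i(z)$
is largest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (ii) was used only to obtain \eqref{polygon} when $r\ge3$, and
\eqref{polygon} follows equally from (iii) and the assumption of the corollary.
\end{proof}

\section{Proof of Lemma~\ref{l-quad}}\label{s-3}

Let $S=\{|s|<\delta,\ |t|<\delta\}\subset D$ be a coordinate square in which
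\eqref{adapted} holds, and put
\[
w=u-H_i .
\]
This function is subharmonic in $z$ and locally Lipschitz in $(s,t)$, and
$w(p)=0$. In $M_j\cap S$ it differs from $H_j-H_i$ by a locally constant
function. By \eqref{adapted} we therefore have $\pa_sw\le0$ and $\pa_tw\le0$
almost everywhere in $S$. Being locally Lipschitz, $w$ is then non-increasing in
$s$ and in $t$. (This holds on almost every coordinate line by Fubini's theorem,
and so on all of them by continuity.)

Take any $q\in M_i\cap S$ and consider the connected open set
\[
R_q=\{z\in S\mid s(z)>s(q),\ t(z)>t(q)\}.
\]
By monotonicity, $w\le w(q)$ in $R_q$. Equality holds at the points of $R_q$ close
to $q$, because $w$ is locally constant in the open set $M_i\cap S$. Thus $w$
attains its maximum in $R_q$, and the maximum principle gives
\[
w\equiv w(q)\quad\text{in }R_q .
\]

Now let $q\to p$ through $M_i$. A given point of $S$ with $s,t>0$ eventually lies
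in $R_q$, while $w(q)\to w(p)=0$. Hence $w=0$ at all such points. By continuity,
$u=H_i$ in $S\cap\{s\ge0,\ t\ge0\}$. Finally, each $H_i-H_j$ vanishes at $p$ and
is non-decreasing in $s$ and $t$, so $H_i=\vf$ in the same set. \qed

\section{Proof of Lemma~\ref{l-pot}}\label{s-4}

Write $z=x+\sqrt{-1}\,y$ and $\Phi=P-\sqrt{-1}\,Q$, where $P$ and $Q$ are real
and locally bounded. In the sense of distributions,
\[
0\le2\,\pa\Phi/\pa\bar z=(P_x+Q_y)+\sqrt{-1}\,(P_y-Q_x),
\]
so $P_y=Q_x$ and $P_x+Q_y\ge0$. Convolution with a non-negative approximate
identity preserves both relations. In $D$ the mollified fields are therefore the
gradients of smooth subharmonic functions $u_n$ with $u_n(p)=0$. These gradients
are uniformly bounded and tend to $(P,Q)$ in $L^1(D)$. By the Arzel\`a--Ascoli
theorem a subsequence of the $u_n$ converges uniformly. Its limit $u$ is
Lipschitz and subharmonic, with $u(p)=0$ and $\na u=(P,Q)$, that is,
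$2\,\pa u/\pa z=\Phi$. In $M_j\cap D$ the real function $u-H_j$ has zero gradient,
so it is locally constant. \qed

\section{A Further Application}\label{s-5}

The argument of \S\ref{s-3} also gives a short proof of Key Lemma 1.1 of
\cite{BBB}, which is the basic tool of that paper in non-generic cases as well.
Its hypotheses imply $\pa V/\pa x\le0$, so it is a special case of the following
statement.

\begin{Prop}
Let $V$ be subharmonic in a domain $\Omega$, with $\pa V/\pa x\le0$ in the sense
of distributions. Suppose that $V=0$ in an open disk $B$ and that
$T=\bigcup_{0\le\tau\le\tau_0}(B+\tau)$ is contained in $\Omega$. Then $V=0$ in
$T$.
\end{Prop}

\begin{proof}
For $0\le\tau\le\tau_0$ we have $V(\cdot+\tau)\le V=0$ in $B$ as distributions.
Hence $V\le0$ almost everywhere in $T$, and then everywhere in $T$ by the mean
value inequality. Since $T$ is open and connected and $V=0$ in $B\subset T$, the
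maximum principle finishes the proof.
\end{proof}

\end{document}
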